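\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Wstar}{\mathrm{W}^*}
\newcommand{\GSec}{G\mathsf{Sec}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asmp}{Assumption}
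\numberwithin{equation}{section}

\newtcolorbox{thmbox}{colback=white,colframe=cyan,fonttitle=\bfseries,
title=Theorem (Kawagoe--Vadnerkar--Wallick),sharp corners,boxrule=1pt}

\title[Symmetry defects form a $G$-crossed braided category]{A Short Proof that Symmetry Defects Form a $G$-Crossed Braided Tensor Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawagoe, Vadnerkar and Wallick showed that the symmetry defects of a two-dimensional quantum spin system with on-site symmetry $G$ form a strict $G$-crossed braided $\Wstar$-tensor category whose neutral component consists of the anyon sectors. We give a short, self-contained proof, for the same category and under the same hypotheses. Recording only the polar angle of each site turns cones into intervals and removes the planar geometry. The braiding is then the unique natural extension of the identity from pairs of defects that lie in order on the line, and its coherence axioms need no computation. Together with a recent result of Liu et al., the argument also covers approximate Haag duality.
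\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The anyons of a topologically ordered phase in 2+1D can be fused and braided. When the phase has an on-site symmetry $G$, there are also point defects at the ends of symmetry domain walls. Barkeshli, Bonderson, Cheng and Wang \cite{BBCW19} argued on physical grounds that anyons and defects together form a $G$-crossed braided tensor category.

For anyons, the rigorous theory goes back to Doplicher, Haag and Roberts \cite{DHR71} and to its version for cones by Buchholz and Fredenhagen \cite{BF82}. Naaijkens \cite{Naa11} brought it to quantum spin systems, and Ogata \cite{Oga22} gave a model-independent construction. Other constructions use posets of von Neumann algebras \cite{BBC+24}, prefactorization algebras \cite{BCNS25}, or Connes fusion \cite{FLPS26}. These works do not treat symmetry defects. For quantum field theories on a line, M\"uger \cite{Mug05} built a $G$-crossed braided category of twisted representations. Kawagoe, Vadnerkar and Wallick \cite{KVW24} adapted his construction to spin systems in the plane. In parallel, Garre Rubio and Ogata \cite{GO24} studied symmetry fractionalization under hypotheses that exclude the permutation of anyons.

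We reprove the main theorem of \cite{KVW24}. The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:anyons}.

\begin{thmbox}
Over a pure symmetric state with infinite cone algebras and bounded spread Haag duality, the $G$-defect representations form a strict $G$-crossed braided $\Wstar$-tensor category. Its neutral component is equivalent to the braided category of anyon representations.
\end{thmbox}

To our knowledge, the proof in \cite{KVW24} is the only earlier one in this generality. It works with cones of arbitrary apex, and it uses five notions of localization to keep track of finite sets of sites and of the spread in Haag duality. The braiding is defined by a formula, a zig-zag argument shows that the formula is independent of choices, and five operator computations verify the axioms. Two observations shorten this.

First, \emph{only the polar angle of a site matters}. The defect line is a ray that misses the lattice, so every site has an angle in an open interval. Any finite set of sites can be absorbed by enlarging a range of angles, or avoided by shrinking it. This reduces the problem to intervals on a line, with a single notion of localization and no spread (Lemma \ref{lem:line}).

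Second, \emph{the braiding is determined by naturality}. A defect commutes exactly, up to the $G$-action, with any defect to its right. Every pair of defects can be moved into this position, so the identity extends uniquely to a natural family of unitaries. Each axiom is an equation between natural transformations, and can therefore be tested on objects for which it reads $1=1$ (Proposition \ref{prop:braiding}).

Several ingredients come from earlier work. Facts \ref{facts:local} and the first identity in Lemma \ref{lem:commute} follow \cite[Lem.~2.12--2.14]{Mug05}. We do not invoke M\"uger's theorem, which assumes type III factors, strong additivity and exact Haag duality, and whose proof checks the braiding axioms by computation. Lemma \ref{lem:extend} is the extension argument of \cite{BF82}, and Lemma \ref{lem:sub} uses the idea of \cite[Lem.~5.8 and 5.10]{Oga22}. The removal of finitely many sites from a duality inclusion is taken from Liu et al.\ \cite[Lem.~2.2]{LLN+26}, who note that it simplifies the theory of anyon sectors. Characterizing a braiding by its values on separated objects goes back to \cite{DHR71}, and our existence proof is a crossed form of the Eckmann--Hilton argument (compare \cite{JS93}). For trivial $G$ and exact Haag duality, \cite{BCNS25} obtains both the circle of directions and an Eckmann--Hilton description of the braiding, using $\infty$-operads. Our contribution is the reduction of the defect category to the line and the resulting elementary proof.

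Section \ref{sec:setting} states the result and carries out the reduction. Section \ref{sec:defects} contains the rest of the proof and uses no result of \cite{KVW24}. Section \ref{sec:discussion} comments on the hypotheses.

\section{Setting and main results}
\label{sec:setting}

Let $\Gamma\subset\bbR^2$ be a set of \emph{sites} with finitely many in each ball. Each site $s$ carries a matrix algebra $\fA_s=M_{d_s}(\bbC)$ with $d_s\ge 2$, and a unitary representation $g\mapsto U_s^g$ of a finite group $G$. For $S\subseteq\bbR^2$, let $\fA_S$ be the $\mathrm{C}^*$-tensor product of the $\fA_s$ with $s\in S\cap\Gamma$, and put $\fA=\fA_\Gamma$. Each $\fA_S$ is simple and separable. Define automorphisms of $\fA$ by
\[
\beta_g^S=\bigotimes_{s\in S\cap\Gamma}\Ad U_s^g,\qquad \beta_g=\beta_g^\Gamma .
\]

A \emph{cone} is a set $\Lambda=\{x+\lambda v:\lambda\ge0,\ v\in C\}$, where $x\in\bbR^2$ and $C$ is a closed arc of the unit circle that is neither a point nor the whole circle. We call $C$ the \emph{directions} of $\Lambda$. We write $\Lambda^{+r}$ for the set of points at distance at most $r$ from $\Lambda$.

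\subsection{Setup and General Assumptions}

Let $\omega_0$ be a state on $\fA$ with GNS representation $\pi_0$ on the separable Hilbert space $\cH_0$. We identify $\fA$ with $\pi_0(\fA)$ and set $\cR(S)=\fA_S''$. All representations and endomorphisms are unital and preserve adjoints. The assumptions and definitions below are those of \cite[\S2]{KVW24}.

\begin{asmp}\label{a:faithful}
The action $\beta$ is faithful on $\fA_B$ for every ball $B$ of sufficiently large radius.\footnote{In \cite{KVW24} this is phrased as faithfulness of $g\mapsto\bigotimes_{s\in B}U_s^g$, and it is understood and used in the form given here.}
\end{asmp}

\begin{asmp}\label{a:invariant}
We have $\omega_0\circ\beta_g=\omega_0$ for all $g\in G$.
\end{asmp}

\begin{asmp}\label{a:pure}
The state $\omega_0$ is pure.
\end{asmp}

\begin{asmp}\label{a:infinite}
The von Neumann algebra of each cone is an infinite factor.
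\end{asmp}

\begin{asmp}[Bounded spread Haag duality]\label{a:duality}
For some $r\ge0$, every cone $\Lambda$ satisfies $\cR(\Lambda^c)'\subseteq\cR(\Lambda^{+r})$.
\end{asmp}

By Assumption \ref{a:invariant}, each $\beta_g$ is implemented by a unitary on $\cH_0$. It therefore extends to $B(\cH_0)$, and the extension preserves every $\cR(S)$.

Fix a closed ray $R$ containing no site, and choose coordinates so that $R=\{(0,y):y\ge0\}$. A cone is \emph{allowed} if the direction of $R$ is not among its directions. Let $\cL$ be the set of allowed cones. The \emph{auxiliary algebra} $\fA^a$ is the norm closure of
\[
\fA^a_0=\bigcup_{\Lambda\in\cL}\cR(\Lambda).
\]

Let $\Lambda\in\cL$. Outside a large disc, the complement of $R\cup\Lambda$ has two components, one adjoining $R$ on the left and one adjoining it on the right. This divides the sites of $\Lambda^c$ into a left part $\ell(\Lambda)$ and a right part $r(\Lambda)$. The finitely many sites of $\Lambda^c$ in the disc may be assigned to either part, since the next definition does not depend on this choice.

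\begin{defn}\label{def:defect}
A representation $\pi$ of $\fA$ on $\cH_0$ is \emph{$g$-localized in the cone} $\Lambda\in\cL$ if
\[
\pi=\mu\circ\beta_g^{r(\Lambda)}\quad\text{on }\fA_{\Lambda^c},
\]
where $\mu=\Ad\bigl(\bigotimes_{s\in F}U_s^{g_s}\bigr)$ for some finite $F\subset\Gamma$ and some $g_s\in G$. It is a \emph{$g$-defect representation} if it is $g$-localized in some allowed cone and, for every $\Delta\in\cL$, is unitarily equivalent to a representation that is $g$-localized in $\Delta$.
\end{defn}

We spell out the structure to be constructed, following \cite{GLR85} and \cite[Def.~2.9 and 2.16]{Mug05}. As in \cite{Mug05}, there is no zero object, so direct sums are nonempty and subobjects refer to nonzero projections.

\begin{defn}\label{def:crossed}
Let $\cC$ be a strict monoidal $\Wstar$-category with finite orthogonal direct sums, subobjects and simple unit, whose tensor product preserves adjoints and is normal in each variable. It is a \emph{strict $G$-crossed braided $\Wstar$-tensor category} when equipped with the following data.
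\begin{enumerate}
\item Full subcategories $\cC_g$ of \emph{homogeneous} objects of \emph{degree} $g$, with $\cC_g\otimes\cC_h\subseteq\cC_{gh}$ and with the unit in $\cC_1$. Every object is a direct sum of homogeneous ones, and morphisms between objects of different degrees vanish.
\item A homomorphism $k\mapsto\gamma_k$ from $G$ to the normal, strict monoidal $*$-automorphisms of $\cC$, with $\gamma_k(\cC_g)\subseteq\cC_{kgk^{-1}}$.
\item Unitaries $c_{\pi,\sigma}\colon\pi\otimes\sigma\to\gamma_g(\sigma)\otimes\pi$, natural in $\pi\in\cC_g$ and $\sigma\in\cC$, such that
\begin{align}
c_{\pi,\sigma\otimes\tau}&=(1\otimes c_{\pi,\tau})(c_{\pi,\sigma}\otimes1),\label{eq:hex1}\\
c_{\pi\otimes\rho,\sigma}&=(c_{\pi,\gamma_h(\sigma)}\otimes1)(1\otimes c_{\rho,\sigma}),\label{eq:hex2}\\
\gamma_k(c_{\pi,\sigma})&=c_{\gamma_k(\pi),\gamma_k(\sigma)}\label{eq:equiv}
\end{align}
for all $\pi\in\cC_g$, $\rho\in\cC_h$, $\sigma,\tau\in\cC$ and $k\in G$.
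\end{enumerate}
\end{defn}

\subsection{Main results}

Each $g$-defect representation extends canonically to an endomorphism of $\fA^a$ (Lemma \ref{lem:extend}), which we denote by the same letter. A \emph{Cuntz family} is a finite family of isometries $V_i\in\fA^a_0$ with $\sum_iV_iV_i^*=1$.

\begin{defn}\label{def:GSec}
The objects of $\GSec$ are the endomorphisms $\sum_iV_i\pi_i(\cdot)V_i^*$ of $\fA^a$, where $(V_i)$ is a Cuntz family and each $\pi_i$ is a $g_i$-defect representation for some $g_i\in G$. A morphism $T\colon\pi\to\pi'$ is an element $T\in\fA^a_0$ with $T\pi(\cdot)=\pi'(\cdot)T$. The $g$-defect representations form the full subcategory $\GSec_g$. For $T\colon\pi\to\pi'$ and $S\colon\sigma\to\sigma'$, put
\begin{equation}\label{eq:operations}
\begin{aligned}
\pi\otimes\sigma&=\pi\circ\sigma, &\qquad T\otimes S&=T\pi(S)=\pi'(S)T,\\
\gamma_g(\pi)&=\beta_g\circ\pi\circ\beta_g^{-1}, & \gamma_g(T)&=\beta_g(T).
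\end{aligned}
\end{equation}
\end{defn}

\begin{thm}\label{thm:main}
Under Assumptions \ref{a:faithful}--\ref{a:duality}, the category $\GSec$, with the subcategories $\GSec_g$, the operations \eqref{eq:operations} and the braiding of Proposition \ref{prop:braiding}, is a strict $G$-crossed braided $\Wstar$-tensor category.
\end{thm}

\begin{cor}\label{cor:anyons}
As a braided $\Wstar$-tensor category, $\GSec_1$ is equivalent to the category of anyon representations with respect to $\pi_0$.
\end{cor}

Besides the basic theory of operator algebras, the proof uses two standard facts about projections \cite[Lem.~6.3.3 and Cor.~6.3.5]{KR97}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:halving} For every $n\ge1$, an infinite factor contains isometries $V_1,\dots,V_n$ with $\sum_iV_iV_i^*=1$.
\item\label{P:infinite} Any two infinite projections in a factor on a separable Hilbert space are Murray--von Neumann equivalent.
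\end{enumerate}

\subsection{From cones to intervals}

Measure angles counterclockwise from $R$, in units of a full turn. Since $R$ contains no site, each site $s$ has an angle $\varphi(s)\in(0,1)$. The directions of an allowed cone form a compact subinterval of $(0,1)$.

\begin{nota}
An \emph{interval} is a set $I=[a,b]$ with $0<a<b<1$. We write $I<J$ if $\max I<\min J$, and $I\Subset J$ if $I$ lies in the interior of $J$. Let $\Lambda_I\in\cL$ be the cone with apex at the origin and directions $I$. Its sites are those with $\varphi(s)\in I$. We abbreviate $\fA_{\Lambda_I}$, $\fA_{\Lambda_I^c}$, $\cR(\Lambda_I)$, $\cR(\Lambda_I^c)$ to $\fA_I$, $\fA_{I^c}$, $\cR(I)$, $\cR(I^c)$. The sites \emph{below} $I$ are those with $\varphi(s)<a$, and the sites \emph{above} $I$ are those with $\varphi(s)>b$. They generate algebras $\fA_{<I}$ and $\fA_{>I}$, and we take them as $\ell(\Lambda_I)$ and $r(\Lambda_I)$.
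\end{nota}

\begin{defn}
A representation $\pi$ of $\fA$ on $\cH_0$ is \emph{$g$-localized in the interval} $I$ if
\[
\pi=\id\ \text{ on }\fA_{<I},\qquad\qquad \pi=\beta_g\ \text{ on }\fA_{>I}.
\]
It is then $g$-localized in every interval containing $I$. See Figure \ref{fig:line}.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[red!25] (0,0) -- (215:1.5) arc (215:265:1.5) -- cycle;
\fill[blue!12] (0,0) -- (265:1.5) arc (265:450:1.5) -- cycle;
\draw[thick] (0,0) -- (0,1.6) node[above]{$R$};
\node at (240:1.05) {$\Lambda_I$};
\node at (150:0.9) {$\id$};
\node at (0:0.85) {$\beta_g$};
\draw[->] (2.1,0) -- node[above]{$\varphi$} (3.1,0);
\fill[red!25] (5.5,-0.12) rectangle (6.3,0.12);
\fill[blue!12] (6.3,-0.12) rectangle (8.8,0.12);
\draw (3.8,0) node[below]{$0$} -- (8.8,0) node[below]{$1$};
\node at (4.65,0.45) {$\id$};
\node at (5.9,0.45) {$I$};
\node at (7.55,0.45) {$\beta_g$};
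\end{tikzpicture}
\caption{A $g$-localized representation in the plane and on the line of angles.}
\label{fig:line}
\end{figure}

\begin{lem}\label{lem:line}\leavevmode
\begin{enumerate}
\item The algebra $\fA^a_0$ is the directed union of the algebras $\cR(I)$.
\item If $I\Subset J$, then $\cR(I^c)'\subseteq\cR(J)$.
\item A representation on $\cH_0$ is a $g$-defect representation if and only if it is $g$-localized in some interval and, for every interval $J$, is unitarily equivalent to one that is $g$-localized in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda\in\cL$ have directions $[a,b]$, and let $\varepsilon>0$. Along a ray, the polar angle tends to the direction of the ray, and each disc contains finitely many sites. Hence all but finitely many sites satisfy
\begin{equation}\label{eq:angles}
\begin{aligned}
s\in\ell(\Lambda)&\implies\varphi(s)<a+\varepsilon,\\
s\in\Lambda^{+r}&\implies a-\varepsilon<\varphi(s)<b+\varepsilon,\\
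s\in r(\Lambda)&\implies\varphi(s)>b-\varepsilon.
\end{aligned}
\end{equation}

(1) By \eqref{eq:angles}, some interval contains the angles of all but finitely many sites of $\Lambda$, and a larger interval contains them all. Conversely, each $\Lambda_I$ is allowed.

(2) Let $x\in\cR(I^c)'$. By Assumption \ref{a:duality} and \eqref{eq:angles}, we have $x\in\cR(\Lambda_J\cup F)$ for a finite set $F$ of sites outside $\Lambda_J$. Take matrix units $e_{ij}$ for $\fA_F$ and put $E(y)=\sum_ie_{i1}ye_{1i}$. This map is weakly continuous and sends $\fA_J\otimes\fA_F$ into $\fA_J$, so $E(x)\in\cR(J)$. Since $x$ commutes with $\fA_F\subseteq\fA_{I^c}$, we have $E(x)=x$.

(3) Let $\pi$ be a $g$-defect representation, $g$-localized in $\Lambda$, and choose $I\Supset[a,b]$. By \eqref{eq:angles}, with finitely many exceptions the sites below $I$ lie in $\ell(\Lambda)$ and the sites above $I$ lie in $r(\Lambda)$. Enlarge $I$ to contain the angles of the exceptions and of the sites on which $\mu$ acts. Then $\pi$ is $g$-localized in $I$. Given $J$, choose an equivalent representation that is $g$-localized in the cone $\Lambda_J$. Its automorphism $\mu$ is inner, and conjugating it away gives a representation that is $g$-localized in the interval $J$.

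Conversely, $g$-localization in an interval $I$ implies $g$-localization in $\Lambda_I$. Given $\Lambda\in\cL$ with directions $[a,b]$, choose $K\Subset[a,b]$. By \eqref{eq:angles}, only finitely many sites of $\Lambda_K$ lie outside $\Lambda$. Shrink $K$ to avoid their angles. Now every site of $\Lambda^c$ is below or above $K$, and by \eqref{eq:angles} the set of those above $K$ differs from $r(\Lambda)$ by a finite set. So a representation that is $g$-localized in $K$ is $g$-localized in $\Lambda$.
\end{proof}

\section{\texorpdfstring{$G$}{G}-Defect Representations}
\label{sec:defects}

By Lemma \ref{lem:line}, we can now work entirely with intervals. A homogeneous object of degree $g$ is said to be \emph{localized in $I$} if it is $g$-localized in $I$.

\subsection{Category of \texorpdfstring{$G$}{G}-defect representations}

\begin{facts}\label{facts:local}
Let $\pi$ and $\sigma$ be $g$-localized in $I$, and let $I\Subset J$.
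\begin{enumerate}[label=(L\arabic*)]
\item\label{L:image} We have $\pi(\fA_J)\subseteq\cR(J)$.
\item\label{L:intertwiner} Every $T\in B(\cH_0)$ that intertwines $\pi$ and $\sigma$ lies in $\cR(I^c)'\subseteq\cR(J)$.
\end{enumerate}
\end{facts}

\begin{proof}
On $\fA_{I^c}$, both representations restrict to the same automorphism, which preserves each site algebra. So $T$ and $\pi(\fA_I)$ commute with $\fA_{I^c}$, and they lie in $\cR(J)$ by Lemma \ref{lem:line}(2). The remaining site algebras of $\fA_J$ are preserved by $\pi$.
\end{proof}

Any two intervals lie in a third. Thus \ref{L:intertwiner} shows that every intertwiner between two $g$-defect representations belongs to $\fA^a_0$.

Call an endomorphism of $\fA^a$ \emph{locally normal} if it maps each $\cR(I)$ normally into some $\cR(J)$. Such endomorphisms include the $\beta_g$, and they are closed under composition and under sums along Cuntz families. By continuity, an equality or intertwining relation between them can be checked on the site algebras $\fA_s$.

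\begin{lem}\label{lem:extend}
Every $g$-defect representation $\pi$ has a unique locally normal extension to $\fA^a$.
\end{lem}

\begin{proof}
Given $I$, choose an interval $K>I$ and a unitary $U$ such that $\Ad U\circ\pi$ is $g$-localized in $K$. Then $U\in\fA^a_0$ and $\pi=\Ad U^*$ on $\fA_I$. This formula extends $\pi|_{\fA_I}$ to a weakly continuous map of $\cR(I)$ into some $\cR(J)$. Normal extensions are unique, so these maps are compatible as $I$ grows. They are isometric, so they extend to $\fA^a$.
\end{proof}

\subsubsection{Homogeneous \texorpdfstring{$G$}{G}-defect representations}

\begin{lem}\label{lem:grading}
If $\pi\in\GSec_g$, $\sigma\in\GSec_h$ and $T\colon\pi\to\sigma$ is a nonzero morphism, then $g=h$.
\end{lem}

\begin{proof}
Choose $I$ so large that $T\in\cR(I)$ and both objects are localized in $I$. Then $T$ commutes with $\fA_{>I}$, so for $A\in\fA_{>I}$,
\[
\beta_g(A)T=T\pi(A)=\sigma(A)T=\beta_h(A)T.
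\]
The set $\{X\in\fA_{>I}:XT=0\}$ is a proper closed two-sided ideal of a simple algebra, so it is zero. Hence $\beta_g=\beta_h$ on $\fA_{>I}$. The sector above $I$ contains arbitrarily large balls, and Assumption \ref{a:faithful} gives $g=h$.
\end{proof}

Taking $T=1$ shows that the degree of a homogeneous object is well defined.

\subsubsection{Direct sums and subobjects}

\begin{lem}\label{lem:sums}
The category $\GSec$ is a $\Wstar$-category with direct sums, and each $\GSec_g$ is closed under direct sums. Each space $\Hom(\pi,\sigma)$ is a weakly closed subspace of some $\cR(J)$.
\end{lem}

\begin{proof}
By \ref{P:halving}, every $\cR(I)$ contains Cuntz families of all sizes, so direct sums exist. If the $\pi_i$ are $g$-localized in $I$ and the $V_i$ lie in $\cR(I)$, then $\sum_iV_i\pi_i(\cdot)V_i^*$ is $g$-localized in $I$, because the $V_i$ commute with $\fA_{I^c}$. Any given sum of $g$-defect representations has this form for large $I$. It is unitarily equivalent to a sum of this form for every $I$, since the class of a direct sum depends only on the classes of its summands. So it belongs to $\GSec_g$.

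Grouping summands by degree, we can therefore write any two objects as
\begin{equation}\label{eq:decomposition}
\pi=\sum_gV_g\pi_g(\cdot)V_g^*,\qquad \sigma=\sum_hW_h\sigma_h(\cdot)W_h^*,
\end{equation}
where $g$ and $h$ run over subsets of $G$, and $\pi_g\in\GSec_g$, $\sigma_h\in\GSec_h$. By Lemma \ref{lem:grading} and \ref{L:intertwiner}, an operator $T\in B(\cH_0)$ is a morphism $\pi\to\sigma$ exactly when $W_h^*TV_g$ vanishes for $g\ne h$ and intertwines $\pi_g$ with $\sigma_g$ for $g=h$. These conditions are weakly closed, and by \ref{L:intertwiner} they confine $T$ to a fixed $\cR(J)$. Weakly closed morphism spaces that are stable under products and adjoints form a $\Wstar$-category.
\end{proof}

\begin{lem}\label{lem:sub}
For every $\pi\in\GSec$ and every nonzero projection $p\in\End(\pi)$, there are $\widehat\pi\in\GSec$ and an isometry $v\colon\widehat\pi\to\pi$ with $vv^*=p$.
\end{lem}

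\begin{proof}
The projection $p$ is diagonal with respect to \eqref{eq:decomposition}, so we may assume $\pi\in\GSec_g$. Let $J$ be any interval. The algebra $M=\cR(J^c)'$ contains $\cR(J)$, so its center commutes with all of $\fA$. By Assumption \ref{a:pure}, $M$ is a factor.

Choose disjoint intervals $I,K\subset J$ and a unitary $U$ such that $\pi'=\Ad U\circ\pi$ is $g$-localized in $I$. By \ref{L:intertwiner}, the projection $q=UpU^*$ lies in $\cR(I^c)'$. So it lies in $M$ and commutes with $\cR(K)\subseteq M$. For a Cuntz family $V_1,V_2\in\cR(K)$, the partial isometries $V_1q$ and $V_2q$ have initial projection $q$ and orthogonal final projections under $q$. Thus $q$ is infinite in $M$, and \ref{P:infinite} gives an isometry $w\in M$ with $ww^*=q$.

As $w$ commutes with $\fA_{J^c}$, the representation $\widehat\pi=w^*\pi'(\cdot)w$ is $g$-localized in $J$. It is equivalent to the restriction of $\pi$ to $p\cH_0$, which does not depend on $J$. Since $J$ was arbitrary, $\widehat\pi$ is a $g$-defect representation. Take $v=U^*w$, which lies in $\fA^a_0$ by Lemma \ref{lem:line}(2).
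\end{proof}

\subsection{\texorpdfstring{$G$}{G}-crossed \texorpdfstring{$\Wstar$}{W*}-tensor and braiding structure}

\subsubsection{\texorpdfstring{$G$}{G}-crossed monoidal structure}

\begin{prop}\label{prop:monoidal}
The operations \eqref{eq:operations} give $\GSec$ all the structure of Definition \ref{def:crossed} except the braiding.
\end{prop}

\begin{proof}
Composition makes the locally normal endomorphisms, with intertwiners in $\fA^a_0$, a strict monoidal $*$-category. Conjugation by the $\beta_k$ is a strict monoidal action of $G$ on it. We must check that $\GSec$ is closed under these operations.

Suppose that $\pi$ is $g$-localized in $I$ and $\sigma$ is $h$-localized in $I$. Evaluating on $\fA_{<I}$ and $\fA_{>I}$ shows that
\begin{equation}\label{eq:stable}
\pi\otimes\sigma\text{ is $gh$-localized in }I,\qquad \gamma_k(\pi)\text{ is $kgk^{-1}$-localized in }I.
\end{equation}
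If unitaries $U$ and $V$ move $\pi$ and $\sigma$ into an interval $J$, then by \eqref{eq:stable} the unitaries $U\otimes V$ and $\gamma_k(U)$ move $\pi\otimes\sigma$ and $\gamma_k(\pi)$ into $J$. Hence $\GSec_g\otimes\GSec_h\subseteq\GSec_{gh}$ and $\gamma_k(\GSec_g)\subseteq\GSec_{kgk^{-1}}$. Both operations distribute over direct sums, so they preserve $\GSec$.

The unit $\id$ lies in $\GSec_1$ and is simple by Assumption \ref{a:pure}. Each morphism space lies in a single $\cR(J)$, so local normality makes $T\pi(S)$ normal in each variable and makes $\gamma_k$ normal. The remaining requirements are Lemmas \ref{lem:grading}, \ref{lem:sums} and \ref{lem:sub}.
\end{proof}

\subsubsection{\texorpdfstring{$G$}{G}-crossed braided structure}

\begin{lem}\label{lem:commute}
Let $I<J$. Let $\pi,\pi'\in\GSec_g$ be localized in $I$, and let $\sigma,\sigma'$ be homogeneous and localized in $J$. Then, for all $T\colon\pi\to\pi'$ and $S\colon\sigma\to\sigma'$,
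\[
\pi\otimes\sigma=\gamma_g(\sigma)\otimes\pi,\qquad T\otimes S=\gamma_g(S)\otimes T.
\]
\end{lem}

\begin{proof}
By local normality, $\sigma$ and $\gamma_g(\sigma)$ are the identity on $\cR(K)$ for $K<J$, while $\pi$ and $\pi'$ equal $\beta_g$ on $\cR(K)$ for $K>I$. Let $A\in\fA_s$. The site $s$ is below $J$ or above $I$. In the first case \ref{L:image} gives $\pi(A)\in\cR(K)$ for some $K<J$, so
\[
\pi(\sigma(A))=\pi(A)=\gamma_g(\sigma)(\pi(A)).
\]
In the second case \ref{L:image} gives $\sigma(A)\in\cR(K)$ for some $K>I$, so
\[
\pi(\sigma(A))=\beta_g(\sigma(A))=\gamma_g(\sigma)(\beta_g(A))=\gamma_g(\sigma)(\pi(A)).
\]
This proves the first identity. For the second, we may assume by Lemma \ref{lem:grading} that $\sigma$ and $\sigma'$ have the same degree. Then \ref{L:intertwiner} gives $\pi'(S)=\beta_g(S)$ and $\gamma_g(\sigma)(T)=T$, so both sides equal $\beta_g(S)T$.
\end{proof}

\begin{prop}\label{prop:braiding}
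There is a unique family $c_{\pi,\sigma}\colon\pi\otimes\sigma\to\gamma_g(\sigma)\otimes\pi$, natural in $\pi\in\GSec_g$ and $\sigma\in\GSec$, such that
\begin{equation}\label{eq:normalization}
c_{\pi,\sigma}=1\quad\text{whenever $\pi$ and $\sigma$ are homogeneous and localized in intervals $I<J$.}
\end{equation}
It is unitary and satisfies \eqref{eq:hex1}--\eqref{eq:equiv}.
\end{prop}

\begin{proof}
Fix $t\in(0,1)$. Call a homogeneous object \emph{left} if it is localized in a subinterval of $(0,t)$, and \emph{right} if it is localized in a subinterval of $(t,1)$. By \eqref{eq:stable}, each class is closed under $\otimes$ and the $\gamma_k$. Every homogeneous object is unitarily isomorphic to a left object, and every object is a direct sum of right objects.

A natural transformation $\eta\colon F\Rightarrow F'$ between linear functors satisfies $\eta_X=\sum_jF'(v_j)\eta_{X_j}F(v_j^*)$ whenever the isometries $v_j\colon X_j\to X$ exhibit $X$ as a direct sum. So, to compare two natural transformations, we may take each homogeneous variable to be left and each unrestricted variable to be right. In particular, $c$ is unique.

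\emph{Construction.} Given $\pi\in\GSec_g$ and $\sigma\in\GSec$, choose a unitary $u\colon\widetilde\pi\to\pi$ with $\widetilde\pi$ left, and a Cuntz family $v_j\colon\sigma_j\to\sigma$ with each $\sigma_j$ right. By Lemma \ref{lem:commute}, the morphisms $u\otimes v_j$ and $\gamma_g(v_j)\otimes u$ have the same source. Both are Cuntz families, so
\[
c_{\pi,\sigma}=\sum_j(\gamma_g(v_j)\otimes u)(u\otimes v_j)^*
\]
is a unitary morphism. Let $T$ be a morphism to $\pi$ from a left object of degree $g$, and let $S$ be a morphism to $\sigma$ from a right object. Lemma \ref{lem:commute} applies to $u^*T$ and $v_j^*S$, and gives
\begin{equation}\label{eq:key}
c_{\pi,\sigma}(T\otimes S)=\sum_j(\gamma_g(v_j)\otimes u)\bigl(\gamma_g(v_j^*S)\otimes u^*T\bigr)=\gamma_g(S)\otimes T.
\end{equation}
A morphism out of $\pi\otimes\sigma$ is determined by its composites with all such $T\otimes S$, since these include the $u\otimes v_j$. So \eqref{eq:key} characterizes $c_{\pi,\sigma}$. It also gives naturality: for $T'\colon\pi\to\pi'$ and $S'\colon\sigma\to\sigma'$, both $c_{\pi',\sigma'}(T'\otimes S')$ and $(\gamma_g(S')\otimes T')c_{\pi,\sigma}$ compose with $T\otimes S$ to give $\gamma_g(S'S)\otimes T'T$. Finally, taking $T=S=1$ shows that $c_{\pi,\sigma}=1$ for $\pi$ left and $\sigma$ right.

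\emph{Axioms.} Both sides of \eqref{eq:hex1}--\eqref{eq:equiv} are natural in every variable. We may therefore take $\pi,\rho$ left and $\sigma,\tau$ right. Then every $c$ that occurs has a left first index and a right second index, and each equation reads $1=1$.

\emph{Independence of $t$.} The families built from $t<t'$ are both natural. Both equal $1$ when $\pi$ is left for $t$ and $\sigma$ is right for $t'$, and every pair is obtained from such pairs by isomorphisms and direct sums. So the two families coincide. Choosing $t$ between $I$ and $J$ now gives \eqref{eq:normalization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:monoidal} and \ref{prop:braiding}.
\end{proof}

\begin{rem}
This is the braiding of \cite{KVW24}. Write $\sigma=\sum_jV_j\sigma_j(\cdot)V_j^*$, with the $\sigma_j$ localized in $J$ and $V_j\in\cR(J)$. Let $U\colon\pi\to\widetilde\pi$ be unitary, with $\widetilde\pi$ localized in $I<J$. Since $\widetilde\pi(V_j)=\beta_g(V_j)$, equation \eqref{eq:key} gives $c_{\widetilde\pi,\sigma}=1$. By naturality,
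\[
c_{\pi,\sigma}=\gamma_g(\sigma)(U^*)\,U.
\]
For suitable $I$ near $0$, this is the defining formula of \cite[\S3.2]{KVW24}.
\end{rem}

\subsection{Connection to anyon representations}

An \emph{anyon representation} is a representation of $\fA$ whose restriction to $\fA_{\Lambda^c}$ is unitarily equivalent to that of $\pi_0$ for every cone $\Lambda$. Morphisms are arbitrary bounded intertwiners.

We recall how their tensor product and braiding are defined \cite{BF82,Naa11,Oga22}. One forbids a direction (or a narrow arc of directions), and passes to the representations that agree with $\pi_0$ outside a fixed allowed cone. These are extended normally to the allowed cone algebras and then composed. The braiding of $\pi$ and $\sigma$ is $(V\otimes U)^*(U\otimes V)$, where the unitaries $U$ and $V$ move $\pi$ and $\sigma$ into allowed cones with disjoint directions. In \cite{Oga22} one takes a limit, translating to infinity along the cone axes. Up to braided equivalence, the result does not depend on the auxiliary choices. We put the cone of $\pi$ on the left, as in \cite{KVW24}. The opposite convention gives the reverse braiding.

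\begin{proof}[Proof of Corollary \ref{cor:anyons}]
Every cone contains an allowed cone, and the automorphism $\mu$ in Definition \ref{def:defect} is inner. So every $1$-defect representation is an anyon representation. Conversely, for each interval $I$, an anyon representation is equivalent to a representation on $\cH_0$ that is the identity on $\fA_{I^c}$. By Lemma \ref{lem:line}(3), this is a $1$-defect representation. By \ref{L:intertwiner}, all intertwiners between $1$-defect representations are morphisms of $\GSec_1$. Restriction to $\fA$ is thus an equivalence of $\Wstar$-categories.

In the definition above, forbid the direction of $R$ and use cones of the form $\Lambda_I$. The tensor product is then \eqref{eq:operations}, by uniqueness of normal extensions. For the braiding, $U$ and $V$ move $\pi$ and $\sigma$ into intervals $I<J$. This remains true if the cones are translated outward along their axes, since each translate lies in the original cone. Naturality and \eqref{eq:normalization} give $(V\otimes U)\,c_{\pi,\sigma}=U\otimes V$, so the two braidings agree.
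\end{proof}

\section{Discussion}
\label{sec:discussion}

We obtained the same objects, morphisms, tensor product, action and braiding as \cite{KVW24}. The analysis of examples and of symmetry fractionalization in that paper, which we have not revisited, therefore concerns the category constructed here.

Assumption \ref{a:duality} entered only through Lemma \ref{lem:line}(2). Liu et al.\ \cite[Thm.~2.5]{LLN+26} prove that Ogata's approximate Haag duality is equivalent to the following condition: $\cR(\Lambda^c)'\subseteq\cR(\Lambda_\varepsilon)$ for every closed cone $\Lambda$ and every $\varepsilon>0$, where $\Lambda_\varepsilon$ is $\Lambda$ widened by the angle $\varepsilon$ on each side. Applied to $\Lambda_I$, this is Lemma \ref{lem:line}(2). Hence Theorem \ref{thm:main} and Corollary \ref{cor:anyons} remain true when Assumption \ref{a:duality} is replaced by approximate Haag duality, as the authors of \cite{KVW24} expected.

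Finiteness of $G$ was never used. On the other hand, we relied throughout on the symmetry preserving each site algebra, and the argument does not cover symmetries that spread supports.

\end{document}
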